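\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title[The sharp transition for sets of embedded eigenvalues]{The sharp transition for arbitrary sets of embedded eigenvalues of discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study half-line operators $(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)$ with $a(V)=\limsup n|V(n)|<\infty$. Let $P(V)$ be the set of $E\in(-2,2)$ for which $Hu=Eu$ has a nonzero $\ell^2$ solution. The least $a(V)$ that allows one given energy to lie in $P(V)$ was found by Liu and by Chu, Liu and Lyu. We solve the problem for every set of energies, with the following four results.
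\begin{description}
\item[1] For each $S\subset(-2,2)$, a variational formula gives a number $\cC(S)$ such that $S=P(V)$ for some $V$ with $a(V)=a$ if and only if $a\ge\cC(S)$. The boundary conditions can be prescribed freely.
\item[2] $S=P(V)$ for some $V=O(1/n)$ if and only if $\sum_{E\in S}(4-E^2)<\infty$.
\item[3] If $\sigma^2=\frac14\sum_{E\in S}(4-E^2)$, then $\sigma\le\cC(S)\le\sqrt\pi\,\sigma+10\sqrt\sigma$. The coefficients $1$ and $\sqrt\pi$ are both optimal as $\sigma\to\infty$.
\item[4] An energy $E$ is not an eigenvalue if $n|V(n)|\le\cC(\{E\})(1+\beta/\ln n)$ for some $\beta<1$ and all large $n$.
\end{description}
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real sequence. This paper concerns the equation
\begin{equation}\label{eq}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)=Eu(n)\qquad(n\ge1)
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
u(1)\cos\theta=u(0)\sin\theta .
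\end{equation}
Put
\[
a(V)=\limsup_{n\to\infty}n|V(n)|,\qquad
P(V)=\{E\in(-2,2):\eqref{eq}\text{ has a nonzero }\ell^2(\N)\text{ solution}\}.
\]
When $a(V)<\infty$, the essential spectrum is $[-2,2]$, and $P(V)$ collects the eigenvalues embedded in its interior over all boundary conditions. We ask which sets occur as $P(V)$ for a given value of $a(V)$.

We first recall what is known for one eigenvalue. For $-d^2/dx^2+V$, Atkinson and Everitt \cite{AE} proved the sharp bound $E\le 4a^2/\pi^2$, where $a=\limsup x|V(x)|$. In the discrete case the answer depends on the arithmetic of the number $k=k(E)\in(0,1)$ defined by $E=2\cos\pi k$. Writing fractions in lowest terms, let
\begin{equation}\label{single}
\cC(E)=\frac{\sin\pi k}{A(E)},\qquad
A(E)=\begin{cases}
2/\pi, & k\text{ irrational},\\[2pt]
2/(q\sin\frac\pi q), & k=p/q,\ q\text{ even},\\[2pt]
\frac1q\cot\frac{\pi}{2q}, & k=p/q,\ q\text{ odd}.
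\end{cases}
\end{equation}
Liu \cite{Liu} showed that $a(V)=\cC(E)$ is the transition for the existence of the eigenvalue $E$ in the first two cases; the absence part for irrational $k$ goes back to Remling \cite{Rem98}. For odd $q$, Liu proved the existence part and left a gap. Chu, Liu and Lyu \cite{CLL} recently closed that gap. They also showed that every $E$ is an eigenvalue for some $V$ with $a(V)=\cC(E)$.

Less is known about several eigenvalues. In the continuous case, Naboko \cite{Nab} and Simon \cite{Sim} obtained dense point spectrum with decay slightly slower than $1/x$. Kiselev, Last and Simon \cite{KLS} proved that the positive eigenvalues are summable if $V=O(1/x)$. Remling \cite{Rem00} showed by a probabilistic construction that this is essentially optimal. In the discrete case, Liu \cite{Liu} proved
\begin{equation}\label{old}
\sum_{E\in P(V)}(4-E^2)\le 4a(V)^2+4\min\{1,a(V)\}.
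\end{equation}
In the other direction, any finite set can be embedded by a potential $O(1/n)$, with no sharp control of $a(V)$. Any countable set can be embedded if $n|V(n)|$ may tend to infinity slowly. These two facts are proved in \cite{Liu} for sets containing no pair $\pm E$, and by Liu and Lyu \cite{LL} in general. To our knowledge, neither the transition for a general set nor a converse to \eqref{old} for prescribed infinite sets was known. We obtain both.

The difficulty is that one potential has to serve all the energies, and it moves their Pr\"ufer angles while it shrinks their Pr\"ufer radii. In the time variable $\ln n$, the angles obey a control system on a torus. We show that this system is controllable, and that the best simultaneous decay rate is attained, up to any small error, on closed orbits. The rate is dual to an inf--max problem for a correcting function of the angles. Finally, we use controllability a second time to remove all unwanted eigenvalues.

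Several ideas come from earlier work. The duality is modelled on extremal norms for the joint spectral radius \cite{RS} and on the inf--max formula for Ma\~n\'e's critical value \cite{CIPP}; see also \cite{GQ}. Our upper bounds on the transition are in the spirit of the coefficient problem for bounded functions \cite{dLKK,Naz}. The use of a term $\mathrm{const}/n$ to separate $E$ from $-E$ is due to \cite{LL}. The gluing of long pieces follows \cite{JL,LO}, and pieces with a vanishing excess were used at the critical value in \cite{CLL}.

\section{Main results}

Let $\T=\R/2\pi\Z$. For $E\in(-2,2)$ write
\[
\omega_E=2\pi k(E),\qquad s_E=\sin\pi k(E)=\tfrac12\sqrt{4-E^2}.
\]
The mean of an almost periodic sequence $f(n)$ is denoted by $\mean f=\lim_{L\to\infty}\frac1L\sum_{n=0}^{L-1}f(n)$.

Let $S\subset(-2,2)$ be finite and nonempty. For a probability vector $\lambda=(\lambda_E)_{E\in S}$, a real function $\Phi\in C^\infty(\T^S)$ and $x\in\T^S$, define
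\begin{equation}\label{F}
F_{\lambda,\Phi,x}(n)=\sum_{E\in S}\frac{\lambda_E\sin(x_E+n\omega_E)+\partial_E\Phi(x)\,\bigl(1-\cos(x_E+n\omega_E)\bigr)}{s_E},
\end{equation}
and
\begin{equation}\label{Gamma}
\Gamma(S)=\inf_{\lambda,\Phi}\ \max_{x\in\T^S}\ \mean{|F_{\lambda,\Phi,x}|},\qquad \cC(S)=\frac1{\Gamma(S)} .
\end{equation}
A pair $(\lambda,\Phi)$ for a subset of $S$ extends trivially to $S$, so $\cC$ is increasing in $S$. For infinite $S$, let $\cC(S)$ be the supremum of $\cC$ over the finite subsets of $S$. Put $\cC(\emptyset)=0$.

\begin{theorem}\label{main}
Let $S\subset(-2,2)$ be any set.
\begin{enumerate}
\item[(i)] If $S\subset P(V)$, then $a(V)\ge\cC(S)$.
\item[(ii)] Suppose $\cC(S)\le a<\infty$, and let $\{\theta_E\}_{E\in S}$ be arbitrary. Then there is a potential $V$ with $a(V)=a$ and $P(V)=S$ such that, for each $E\in S$, the $\ell^2$ solution satisfies \eqref{bc} with $\theta=\theta_E$.
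\end{enumerate}
\end{theorem}

If all the $\theta_E$ are equal, then $S$ is exactly the set of eigenvalues in $(-2,2)$ of one self-adjoint operator. The next theorem gives the size of $\cC(S)$. Let
\[
\sigma(S)=\Bigl(\sum_{E\in S}s_E^2\Bigr)^{1/2}.
\]
We call $S$ \emph{independent} if $1$ and the numbers $k(E)$, $E\in S$, are linearly independent over $\mathbb Q$.

\begin{theorem}\label{size}
For every $S\subset(-2,2)$,
\begin{equation}\label{bounds}
\sigma(S\cup(-S))\le\cC(S)\le\min\Bigl\{\sqrt6\,\sigma(S),\ \sqrt\pi\,\sigma(S)+10\sqrt{\sigma(S)}\Bigr\}.
\end{equation}
The coefficients $1$ and $\sqrt\pi$ are optimal as $\sigma(S)\to\infty$. More precisely:
\begin{enumerate}
\item[(a)] for each odd prime $p$ there is a set with $\sigma(S)=\sqrt{p-1}$ and $\cC(S)\le\sqrt p$;
\item[(b)] every finite independent set satisfies $\cC(S)\ge\sqrt\pi\,\sigma(S)-\pi$.
\end{enumerate}
\end{theorem}

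Theorems \ref{main} and \ref{size} immediately give the following characterization.

\begin{corollary}\label{char}
A set $S\subset(-2,2)$ equals $P(V)$ for some $V=O(1/n)$ if and only if
\[
\sum_{E\in S}(4-E^2)<\infty .
\]
In that case the boundary conditions can be prescribed arbitrarily. Moreover, every $V$ satisfies $\sum_{E\in P(V)\cup(-P(V))}(4-E^2)\le4a(V)^2$.
\end{corollary}

In many cases $\Phi$ can be eliminated from \eqref{Gamma}. We say that a finite set $S$ is of \emph{even type} if every relation $\sum_E m_Ek(E)\in\Z$ with integers $m_E$ has $\sum_Em_E$ even. Independent sets are of even type. A single energy is of even type exactly in the first two cases of \eqref{single}.

\begin{theorem}\label{values}
\begin{enumerate}
\item[(i)] For every $E$, we have $\cC(\{E\})=\cC(\{E,-E\})=\cC(E)$.
\item[(ii)] If $S$ is finite, nonempty and of even type, then
\[
\frac1{\cC(S)}=\min_{\mu}\ \max_{x\in\T^S}\mean{\Bigl|\sum_{E\in S}\mu_E\sin(x_E+n\omega_E)\Bigr|},
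\]
where $\mu$ ranges over the vectors with $\mu_E\ge0$ and $\sum\mu_Es_E=1$. If $S$ is independent, the maximum equals the average of $|\sum\mu_E\sin x_E|$ over $\T^S$.
\end{enumerate}
\end{theorem}

Thus the transitions of \cite{Liu,CLL} form the one-point case of Theorem \ref{main}, and adding the eigenvalue $-E$ costs nothing. Our last result strengthens the absence part of those transitions, which assumes $a(V)<\cC(E)$. It needs no Diophantine condition.

\begin{theorem}\label{endpoint}
Let $E\in(-2,2)$ and $\beta<1$. If
\begin{equation}\label{env}
|V(n)|\le\frac{\cC(E)}{n}\Bigl(1+\frac{\beta}{\ln n}\Bigr)\quad\text{for all large }n,
\end{equation}
then $E\notin P(V)$. For rational $k(E)$, this also holds with $\beta=1$. If $k(E)$ is rational with odd denominator, it fails for every $\beta>1$.
\end{theorem}

\begin{remark}
A logarithmic correction of this kind appears, for $E=0$, in an example of Remling \cite{Rem07}.
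\end{remark}

\begin{remark}
The function $\Phi$ cannot be dropped from \eqref{Gamma} in general. For one energy with odd denominator, $\Phi=0$ gives only the non-sharp bound of \cite{Liu}. We do not have a closed form of \eqref{Gamma} for all sets. We also do not determine $\sup_S\cC(S)/\sigma(S)$, which lies in $[\sqrt\pi,\sqrt6]$ by Theorem \ref{size}.
\end{remark}

Section \ref{Sabs} contains the absence results. Section \ref{Sprep} develops the averaged control system. In Section \ref{Ssize} we estimate and evaluate $\cC(S)$. The potentials are constructed in Section \ref{Scons}.

\section{Proof of Theorem \ref{main}(i) and Theorem \ref{endpoint}}\label{Sabs}

We use the Pr\"ufer variables of \cite{KLS}, with the free rotation removed. Let $u$ be a nonzero real solution of \eqref{eq} at $E=2\cos\pi k$. For $n\ge1$ define
\[
z(n)=e^{-i\pi kn}\,\frac{e^{i\pi k}u(n)-u(n-1)}{s_E},\qquad R(n)=|z(n)|,\qquad z(n)^2=e^{\rho(n)+iy(n)} .
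\]
Then $u\in\ell^2$ if and only if $\sum R(n)^2=\sum e^{\rho(n)}<\infty$. We have $u(n)=\operatorname{Im}(e^{i\pi kn}z(n))$, and \eqref{eq} becomes
\begin{equation}\label{shear}
z(n+1)=z(n)-\frac{V(n)}{s_E}\,e^{-i\pi kn}\operatorname{Im}\bigl(e^{i\pi kn}z(n)\bigr).
\end{equation}
This is a real-linear map of $\mathbb C$ with determinant one. When $|V(n)|\le s_E/2$, taking the logarithm of $z(n+1)/z(n)$ gives
\begin{align}
\rho(n+1)-\rho(n)&=-\frac{V(n)}{s_E}\sin(y(n)+n\omega_E)+O(V(n)^2),\label{rho}\\
y(n+1)-y(n)&=\frac{V(n)}{s_E}\bigl(1-\cos(y(n)+n\omega_E)\bigr)+O(V(n)^2).\label{y}
\end{align}
The implied constants depend only on $E$. We regard $y(n)$ as a point of $\T$, or lift it to $\R$ according to \eqref{y}. A subscript $E$ indicates the energy.

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
We may assume that $S$ is finite and nonempty, and that $a=a(V)<\infty$. Take an $\ell^2$ solution for each $E\in S$, and let $y(n)=(y_E(n))_{E\in S}$. Fix $\lambda$, $\Phi$ and $\varepsilon>0$. Write $F_x=F_{\lambda,\Phi,x}$ and $\gamma=\max_x\mean{|F_x|}$.

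A rotation of a torus is uniquely ergodic on each orbit closure, and $F_x(n)$ is Lipschitz in $x$, uniformly in $n$. Hence there is $L$ such that
\[
\sum_{m=n}^{n+L-1}|F_x(m)|\le(\gamma+\varepsilon)L\qquad\text{for all $n$ and $x$}.
\]
Let $Q(n)=\sum_E\lambda_E\rho_E(n)-\Phi(y(n))$. By \eqref{rho} and \eqref{y},
\[
Q(m+1)-Q(m)=-V(m)F_{y(m)}(m)+O(m^{-2}).
\]
Since $y(m)=y(n)+O(1/n)$ for $n\le m<n+L$, we obtain, for large $n$,
\[
Q(n+L)-Q(n)\ge-(a+\varepsilon)(\gamma+\varepsilon)\frac Ln-O(n^{-2}).
\]
Therefore $Q(n)\ge-(a+\varepsilon)(\gamma+\varepsilon)\ln n-C$. As $\Phi$ is bounded,
\[
\sum_E\lambda_ER_E(n)^2\ge\exp\Bigl(\sum_E\lambda_E\rho_E(n)\Bigr)\ge c\,n^{-(a+\varepsilon)(\gamma+\varepsilon)} .
\]
The left side is summable, so $(a+\varepsilon)(\gamma+\varepsilon)>1$. Letting $\varepsilon\to0$ and taking the infimum over $\lambda,\Phi$ gives $a\Gamma(S)\ge1$.
\end{proof}

For odd $q$, the next lemma is a form of the compensation identity of \cite{CLL}.

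\begin{lemma}\label{Psi}
Let $k(E)=p/q$ in lowest terms. There is a Lipschitz, piecewise smooth function $\Psi$ on $\T$ such that, with $\Psi'$ the right derivative,
\[
\frac1q\sum_{j=0}^{q-1}\Bigl|\sin\bigl(x+\tfrac{2\pi j}q\bigr)+\Psi'(x)\Bigl(1-\cos\bigl(x+\tfrac{2\pi j}q\bigr)\Bigr)\Bigr|\le A(E)\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
For even $q$ take $\Psi=0$. The left side is $\frac{2\pi}q$-periodic and equals $A(E)\cos(x-\frac\pi q)$ on $[0,\frac{2\pi}q]$.

For odd $q$, let $\Psi'$ be $\frac{2\pi}q$-periodic with $\Psi'(\pi+\xi)=\tan\frac\xi2$ for $-\frac\pi q\le\xi<\frac\pi q$. Its mean is zero, so it has a primitive on $\T$. For $x=\pi+\xi$, the points in the sum are $\pi+\phi_j$, where $\phi_j=\xi+\frac{2\pi j}q$ and $|j|\le\frac{q-1}2$. By continuity we may take $|\xi|<\frac\pi q$, so that $|\phi_j|<\pi$. The $j$th expression inside the absolute value is
\[
2\cos^2\tfrac{\phi_j}2\,\bigl(\tan\tfrac\xi2-\tan\tfrac{\phi_j}2\bigr)
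=\frac{\sin\frac\xi2-\sin\bigl(\frac\xi2+\frac{2\pi j}q\bigr)}{\cos\frac\xi2}.
\]
The first form shows that it has the sign of $-j$. Pairing $j$ with $-j$ in the second form, we find that the absolute values add up to $2\sum_{j=1}^{(q-1)/2}\sin\frac{2\pi j}q=\cot\frac\pi{2q}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{endpoint}]
We may assume $\beta\ge0$. Put $w(n)=\frac1n(1+\frac\beta{\ln n})$, and consider any nonzero real solution.

\emph{Rational $k=p/q$.} Let $x$ lie between $y(n)$ and $y(n+q)$. Then $y(m)=x+O(1/n)$ for $n\le m<n+q$. By \eqref{rho}, \eqref{y}, \eqref{env} and Lemma \ref{Psi},
\[
\rho(n+q)-\rho(n)-\Psi'(x)\bigl(y(n+q)-y(n)\bigr)\ge-q\,w(n)-O(n^{-2}).
\]
Averaging over $x$ turns the left side into the increment of $\rho-\Psi(y)$. Summing, we get $R(n)^2\ge c\,n^{-1}(\ln n)^{-\beta}$. This is not summable for $\beta\le1$.

Now let $q$ be odd and $\beta>1$. Following \cite{Liu}, define recursively
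\[
V(n)=\cC(E)\,w(n)\operatorname{sgn}\sin(y(n)+n\omega_E)\qquad(n\ge2).
\]
By \cite[Section 3]{Liu}, $\frac1q\sum_{j=0}^{q-1}|\sin(x+\frac{2\pi j}q)|\ge A(E)$ for all $x$. Hence $\rho(n+q)-\rho(n)\le-qw(n)+O(n^{-2})$. Thus $R(n)^2\le Cn^{-1}(\ln n)^{-\beta}$, and $E\in P(V)$.

\emph{Irrational $k$.} Let $q$ be a large continued fraction denominator of $k$. The constants $C$ below do not depend on $q$. The Denjoy--Koksma inequality \cite{Her} gives
\[
\sum_{m=n}^{n+q-1}|\sin(x+m\omega_E)|\le\frac2\pi q+4\qquad\text{for all $n$ and $x$}.
\]
If $n\ge q^2$ and $n\le m<n+q$, then $|y(m)-y(n)|\le C/q$. Therefore
\[
\rho(n+q)-\rho(n)\ge-\Bigl(1+\frac Cq\Bigr)q\,w(n)-\frac{Cq}{n^2}\qquad(n\ge q^2).
\]
Summation yields
\begin{equation}\label{DK}
\rho(n)\ge\rho(q^2)-\Bigl(1+\frac Cq\Bigr)\Bigl(\ln\frac n{q^2}+\beta\ln\ln n\Bigr)-C\qquad(n\ge q^2).
\end{equation}
Choose $\varepsilon>0$ with $\beta+2\varepsilon<1$. Using \eqref{DK} with one fixed large $q$, we get $\rho(n)\ge-(1+\varepsilon)\ln n-C_\varepsilon$ for all $n$. Now let $q$ be any large denominator, and insert this bound for $\rho(q^2)$ in \eqref{DK}. It follows that
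\[
R(n)^2\ge c_\varepsilon\,q^{-\beta-2\varepsilon}\,n^{-1}\qquad(q^2\le n\le e^q).
\]
The sum over this range is at least $\frac12c_\varepsilon q^{1-\beta-2\varepsilon}$, which tends to infinity with $q$.
\end{proof}

\section{Preparations: the averaged control system}\label{Sprep}

Let $\cV$ be the set of real trigonometric polynomials $v(n)=\sum_\nu c_\nu e^{i\nu n}$ with $\sup_{n\in\Z}|v(n)|\le1$. The sums are finite, and the frequencies $\nu\in\T$ are arbitrary. For $v\in\cV$ and $y\in\T$ put
\[
b_E(v,y)=\frac{\mean{v(n)(1-\cos(y+n\omega_E))}}{s_E},\qquad
\ell_E(v,y)=\frac{\mean{v(n)\sin(y+n\omega_E)}}{s_E}.
\]
Then $\partial_yb_E=\ell_E$ and $|\ell_E|\le1/s_E$. Both functions are Lipschitz in $y$ with constant $1/s_E$, and $|b_E|\le 2/s_E$.

Let $f$ be a real trigonometric polynomial. Choose odd polynomials $p_j$ such that, on $[-\|f\|_\infty,\|f\|_\infty]$, we have $|p_j|\le1$ and $tp_j(t)\to|t|$ uniformly. Then
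\begin{equation}\label{sign}
p_j(f)\in\cV,\qquad\mean{p_j(f)f}\to\mean{|f|}.
\end{equation}
Consequently
\begin{equation}\label{dual}
\mean{|F_{\lambda,\Phi,x}|}=\sup_{v\in\cV}\sum_{E\in S}\bigl(\lambda_E\ell_E(v,x_E)+\partial_E\Phi(x)\,b_E(v,x_E)\bigr).
\end{equation}

A \emph{control} of duration $T$ is a step function $t\mapsto v_t$ from $[0,T)$ to $\cV$ with finitely many steps. Its \emph{trajectories} and their \emph{gains} are defined by
\[
\dot Y_E=b_E(v_t,Y_E),\qquad g_E=\int_0^T\ell_E(v_t,Y_E(t))\,dt .
\]
Given $a>0$, the \emph{realization} of the control starting at $n_0$ is the potential
\[
V(n)=\frac an\,v_{t(n)}(n),\qquad t(n)=a\ln\frac n{n_0},\qquad n_0\le n<n_1:=\lceil n_0e^{T/a}\rceil .
\]

\begin{lemma}\label{avg}
Fix $E$, $a$ and a control. For its realization and any nonzero real solution, let $Y_E$ be the trajectory with $Y_E(0)=y_E(n_0)$, and let $g_E$ be its gain. Then
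\[
\rho_E(n_1)-\rho_E(n_0)=-g_E+O(1/n_0)\qquad(n_0\to\infty),
\]
uniformly in the solution.
\end{lemma}

\begin{proof}
We drop the subscript $E$. For fixed $v$, the function
\[
h(n,y)=s^{-1}v(n)(1-\cos(y+n\omega))-b(v,y)
\]
is a trigonometric polynomial in $n$ with mean zero, and its coefficients are smooth in $y$. So $h(n,y)=h_1(n+1,y)-h_1(n,y)$, where $h_1$ is bounded and uniformly Lipschitz in $y$. Since $y(m+1)-y(m)=O(1/m)$, summation by parts shows that the sum of $h(m,y(m))/m$ over any interval in $[n_0,n_1)$ is $O(1/n_0)$.

Apply this on each step of the control. By \eqref{y},
\[
y(n)=y(n_0)+\sum_{m=n_0}^{n-1}\frac am\,b(v_{t(m)},y(m))+O(1/n_0).
\]
As $a/m=t(m+1)-t(m)+O(m^{-2})$, Gronwall's inequality gives $y(n)=Y(t(n))+O(1/n_0)$ for $n_0\le n<n_1$. The same summation by parts in \eqref{rho} gives
\[
\rho(n_1)-\rho(n_0)=-\sum_{m=n_0}^{n_1-1}\frac am\,\ell(v_{t(m)},y(m))+O(1/n_0)=-g+O(1/n_0).\qedhere
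\]
\end{proof}

\begin{lemma}\label{steer}
For every finite nonempty $S$ there is $T_S>0$ with the following property. Any two points of $\T^S$ are joined by a trajectory of duration $T_S$ whose control has frequencies only in $\{0\}\cup\{\pm\omega_E:E\in S\}$.
\end{lemma}

\begin{proof}
To $v$ we associate the vector field $\sum_{E\in S}b_E(v,y_E)\partial_E$. The choice $v=1$ gives $X=\sum_Es_E^{-1}\partial_E$. For $0\ne E\in S$, the choice $v=\cos(n\omega_E+\alpha)$ gives
\[
X_\alpha=-\frac1{2s_E}\bigl(\cos(y_E-\alpha)\,\partial_E+\cos(y_{-E}+\alpha)\,\partial_{-E}\bigr),
\]
where the second term is absent if $-E\notin S$. A direct computation gives
\[
s_E[X,X_\alpha]-X_{\alpha+\pi/2}=s_E^{-1}\sin(y_E-\alpha)\,\partial_E .
\]
For $\alpha=0$ and $\alpha=\pi/2$, these fields span $\R\partial_E$ at every point. If $E=0\in S$, then $v=(-1)^n$ gives the field $-\cos y_0\,\partial_0$, whose bracket with $X$ is $\sin y_0\,\partial_0$.

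So these fields and their brackets span every tangent space. Their negatives are also available. By the Chow--Rashevskii theorem \cite{AS}, concatenations of their integral curves join any two points, and those of total time at most $1$ reach a neighbourhood of the starting point. By compactness, the time needed is bounded. We pad with $v=0$ to make all durations equal.
\end{proof}

The next lemma is the converse of the estimate in the proof of Theorem \ref{main}(i).

\begin{lemma}\label{loop}
Let $S$ be finite and nonempty, and let $0<\gamma<\Gamma(S)$. Then there is a closed trajectory in $\T^S$, of some duration $\tau>0$, with $g_E\ge\gamma\tau$ for every $E\in S$.
\end{lemma}

\begin{proof}
Fix $\gamma<\gamma_1<\gamma_2<\Gamma(S)$ and $T>0$.

\emph{Step 1.} We claim that for each probability vector $\lambda$, some trajectory of duration $T$ has $\lambda\cdot g\ge\gamma_2T$. Suppose not. Define
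\[
\Phi_0(x)=\sup\,(\lambda\cdot g-\gamma_2t),
\]
where the supremum is over all trajectories starting at $x$, of any duration $t\ge0$. Deleting a final segment of duration $T$ increases $\lambda\cdot g-\gamma_2t$. So we may restrict to $t\le T$. By Gronwall's inequality, $\Phi_0$ is then finite and Lipschitz.

Run a constant control $v$ from $x$ for a time $t$, with trajectory $Y$ and gain $g$, and continue arbitrarily. This shows that $\Phi_0(x)\ge\lambda\cdot g-\gamma_2t+\Phi_0(Y(t))$. Letting $t\to0$, we find at every point of differentiability, and hence almost everywhere,
\[
\sum_E\bigl(\lambda_E\ell_E(v,x_E)+\partial_E\Phi_0(x)\,b_E(v,x_E)\bigr)\le\gamma_2\qquad\text{for all }v\in\cV .
\]
Let $\Phi$ be the convolution of $\Phi_0$ with a smooth probability density supported in a ball of radius $\delta$. The gradient of $\Phi_0$ is bounded, and $\ell_E,b_E$ are Lipschitz uniformly in $v$. Hence $\Phi$ satisfies the same inequality everywhere, with $\gamma_2+O(\delta)$ on the right. By \eqref{dual}, $\Gamma(S)\le\gamma_2$. This contradiction proves the claim.

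\emph{Step 2.} Let $G\subset\R^S$ be the closed convex hull of the gain vectors of trajectories of duration $T$. It is compact. By Step 1 and the minimax theorem, some point of $G$ has all coordinates at least $\gamma_2T$. Approximate it by a convex combination with rational weights. We obtain trajectories $Y^1,\dots,Y^r$ of duration $T$, possibly with repetitions, whose total gain is at least $r\gamma_1T$ in each coordinate.

Join them cyclically by Lemma \ref{steer}. The result is closed and has duration $\tau=r(T+T_S)$. Its gains satisfy $g_E\ge r(\gamma_1T-T_S/s_E)$. This is at least $\gamma\tau$ if $T$ was chosen large enough.
\end{proof}

\section{Proof of Theorems \ref{size} and \ref{values}}\label{Ssize}

It suffices to treat finite nonempty $S$. Write $\sigma=\sigma(S)$ and $\hat v(\omega)=\mean{v(n)e^{in\omega}}$. For $\mu\in[0,\infty)^S$ let
\[
D(\mu)=\sup\Bigl\{\sum_E\mu_E|\hat v(\omega_E)|:\ v\in\cV,\ \mean v=0\Bigr\}.
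\]
This function is increasing in each $\mu_E$. We call $\mu$ \emph{normalized} if $\sum\mu_Es_E=1$.

\begin{lemma}\label{D}
\begin{enumerate}
\item[(i)] $\Gamma(S)\ge\inf\{D(\mu):\mu\text{ normalized}\}$.
\item[(ii)] If all odd powers of $f(n)=\sum\mu_E\sin(x_E+n\omega_E)$ have mean zero, then $D(\mu)\ge\mean{|f|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mean v=0$. Choose $x_E$ with $e^{ix_E}\hat v(\omega_E)=i|\hat v(\omega_E)|$. Then $b_E(v,x_E)=0$ and $\ell_E(v,x_E)=|\hat v(\omega_E)|/s_E$. Now \eqref{dual} gives (i), with $\mu_E=\lambda_E/s_E$. For (ii), the functions $v=p_j(f)$ in \eqref{sign} have mean zero, and $\mean{vf}\le\sum\mu_E|\hat v(\omega_E)|$.
\end{proof}

Put $\varphi_E(n)=\sin((n+\frac12)\omega_E)$. Then
\begin{equation}\label{phi}
\varphi_E(-1-n)=-\varphi_E(n),\qquad\mean{|\varphi_E|}=A(E)\ge1/\sqrt3 .
\end{equation}
For irrational $k$, the mean is computed by equidistribution. For $k=p/q$, the numbers $(2n+1)p$ are equidistributed over all residues modulo $q$ if $q$ is odd, and over the odd residues if $q$ is even. Averaging $\sin(\pi j/q)$ over these residues $j$ gives $A(E)$. The smallest value of $A(E)$ occurs at $q=3$.

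We use two results from probability. Let $\epsilon_j$ be independent uniform signs. Szarek's inequality \cite{Sz} states that
\begin{equation}\label{Szarek}
\mathbb E\Bigl|\sum\epsilon_jc_j\Bigr|\ge\|c\|_2/\sqrt2\qquad(c_j\in\R).
\end{equation}
Next let $\xi_j$ be independent and centred, with total variance $d^2$. Goldstein \cite{Gol} proved that the $L^1$ distance between the distribution function of $d^{-1}\sum\xi_j$ and the standard normal one is at most $d^{-3}\sum\mathbb E|\xi_j|^3$. Testing against the $1$-Lipschitz function $|t|$ gives
\begin{equation}\label{CLT}
\Bigl|\,\mathbb E\bigl|\textstyle\sum\xi_j\bigr|-\sqrt{2/\pi}\,d\,\Bigr|\le\max_j\|\xi_j\|_\infty .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{values}]
(i) For irrational $k$, the choice $\Phi=0$ gives $\Gamma(\{E\})\le A(E)/s_E$. For rational $k$, the same bound follows from Lemma \ref{Psi}, after smoothing $\Psi$ as in the proof of Lemma \ref{loop}.

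Conversely, by \eqref{phi} and Lemma \ref{D}(ii), there are $v\in\cV$ of mean zero with $|\hat v(\omega_E)|$ at least $A(E)-\varepsilon$, for any $\varepsilon>0$. Since $|\hat v(\omega_{-E})|=|\hat v(\omega_E)|$ and $s_{-E}=s_E$, Lemma \ref{D}(i) gives $\Gamma(\{E,-E\})\ge A(E)/s_E$. Monotonicity completes the proof.

(ii) The choice $\Phi=0$ shows that $\Gamma(S)$ is at most the stated expression. An odd power of $\sum\mu_E\sin(x_E+n\omega_E)$ has only frequencies $\sum m_E\omega_E$ with $\sum m_E$ odd. These are nonzero in $\T$, because $S$ is of even type. So Lemma \ref{D} gives the reverse inequality. The last assertion follows from Weyl's equidistribution theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{size}]
\emph{The lower bound.} This is a Bessel inequality, as in \cite{KLS,Liu}. Let $S_0\subset S$ contain exactly one element of each set $\{E,-E\}$ that meets $S$. Put $d_E=2$ for $E\ne0$ and $d_0=1$. Then $\tilde\sigma^2:=\sigma(S\cup(-S))^2=\sum_{S_0}d_Es_E^2$.

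Take $\Phi=0$, and let $\lambda_E=d_Es_E^2/\tilde\sigma^2$ on $S_0$ and $\lambda_E=0$ elsewhere. The sequences $\sin(x_E+n\omega_E)$, $E\in S_0$, are orthogonal, with mean squares at most $1/d_E$. Hence $\mean{F_{\lambda,0,x}^2}\le\tilde\sigma^{-2}$, and $\Gamma(S)\le1/\tilde\sigma$.

\emph{The first upper bound.} By \eqref{phi}, Lemma \ref{D}(ii) applies to $\sum\epsilon_E\mu_E\varphi_E$ for every choice of signs. Therefore
\begin{equation}\label{random}
D(\mu)\ge\mean{\mathbb E\Bigl|\sum\epsilon_E\mu_E\varphi_E(n)\Bigr|}.
\end{equation}
By \eqref{Szarek}, Minkowski's inequality and \eqref{phi},
\begin{equation}\label{crude}
D(\mu)\ge\frac1{\sqrt2}\mean{\Bigl(\sum\mu_E^2\varphi_E^2\Bigr)^{1/2}}\ge\frac1{\sqrt2}\Bigl(\sum\mu_E^2A(E)^2\Bigr)^{1/2}\ge\frac{\|\mu\|_2}{\sqrt6}.
\end{equation}
A normalized $\mu$ has $\|\mu\|_2\ge1/\sigma$. So Lemma \ref{D}(i) gives $\cC(S)\le\sqrt6\,\sigma$.

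\emph{The second upper bound.} Write
\[
\sum\mu_E^2\varphi_E^2=\tfrac12\bigl(\|\mu\|_2^2-h\bigr),\qquad h(n)=\sum\mu_E^2\cos((2n+1)\omega_E).
\]
At most four energies share the same pair of frequencies $\pm2\omega_E$. Hence $\mean{h^2}\le4\sum\mu_E^4$, and $\mean{|h|}\le2\|\mu\|_\infty\|\mu\|_2$. For $\mu\neq0$ we have $(\|\mu\|_2^2-h)^{1/2}\ge\|\mu\|_2-|h|/\|\mu\|_2$. So \eqref{random} and \eqref{CLT} give
\[
D(\mu)\ge\pi^{-1/2}\bigl(\|\mu\|_2-2\|\mu\|_\infty\bigr)-\|\mu\|_\infty .
\]
In particular,
\begin{equation}\label{fine}
\|\mu\|_2\le\sqrt\pi\,D(\mu)+4\|\mu\|_\infty .
\end{equation}
Now let $\mu$ be normalized, and put $D=D(\mu)$ and $t=D/\sqrt\sigma$. Let $\mu'$ be obtained from $\mu$ by replacing the entries larger than $t$ by zero. Apply \eqref{fine} to $\mu'$ and \eqref{crude} to $\mu$. Since $s_E\le1$,
\[
1\le\sigma\|\mu'\|_2+\sum_{\mu_E>t}\mu_E\le\sigma(\sqrt\pi D+4t)+\frac{6D^2}t=D\bigl(\sqrt\pi\,\sigma+10\sqrt\sigma\bigr).
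\]
Lemma \ref{D}(i) completes the proof of \eqref{bounds}.

\emph{Proof of} (a). Let $S=\{2\cos\frac{\pi j}{2p}:1\le j<2p,\ j\ne p\}$. Then $\sigma^2=p-1$. Let $\chi$ be the Legendre symbol modulo $p$, and define
\[
w(2m)=\chi(m),\qquad w(2m+1)=0,\qquad v(n)=w(n+1)-w(n).
\]
Then $v\in\cV$ and $\mean v=0$. Nontrivial Gauss sums have modulus $\sqrt p$, so $|\hat w(\omega_E)|=1/(2\sqrt p)$ for $E\in S$. Thus $|\hat v(\omega_E)|=s_E/\sqrt p$, and Lemma \ref{D}(i) gives $\cC(S)\le\sqrt p$.

\emph{Proof of} (b). Take $\mu_E=s_E/\sigma^2$ in Theorem \ref{values}(ii). Apply \eqref{CLT} to $\xi_E=s_E\sin x_E$, with $x$ uniform on $\T^S$. This gives $\Gamma(S)\le\sigma^{-2}(\sigma/\sqrt\pi+1)$. Hence $\cC(S)\ge\sqrt\pi\,\sigma/(1+\sqrt\pi/\sigma)\ge\sqrt\pi\,\sigma-\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{Scons}

We first treat a finite set above its transition. The constants must not depend on the part of the potential that has already been built.

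\begin{proposition}\label{finite}
Let $S$ be finite and nonempty, and let $a>\cC(S)$. There are $n_*$, $C$ and $\eta>0$, depending only on $S$ and $a$, with the following property. Let $n_0\ge n_*$. Let $V(1),\dots,V(n_0-1)$ be arbitrary, and fix nonzero real initial data $(u_E(0),u_E(1))$ for each $E\in S$. Then $V$ can be continued with $|V(n)|\le a/n$ for $n\ge n_0$, in such a way that $P(V)=S$ and
\begin{equation}\label{decay}
R_E(n)^2\le C\,R_E(n_0)^2\,(n/n_0)^{-1-\eta}\qquad(E\in S,\ n\ge n_0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a finite family of controls.} Choose $\gamma$ with $1/a<\gamma<\Gamma(S)$. Lemma \ref{loop} gives a closed trajectory of duration $\tau$, starting at some point $(y_E^*)_{E\in S}$.

Let $\tilde S$ consist of $S\cup(-S)$ and all $E\in(-2,2)$ for which $\omega_E$ is a frequency of the control of this trajectory. The set $\tilde S$ is finite and symmetric. Put
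\[
M=2+\max_{E\in\tilde S}\frac{T_{\tilde S}}{s_E}.
\]
Since $a\gamma>1$, we can choose $\eta>0$ and a large integer $J$ such that $T=T_{\tilde S}+J\tau$ satisfies
\begin{equation}\label{J}
J\gamma\tau-M\ge(1+\eta)\Bigl(\frac Ta+1\Bigr),\qquad M\le\frac T{2a}.
\end{equation}

Let $v^*$ be the control of the closed trajectory, repeated $J$ times. For $E\in\tilde S\setminus S$, the map $Y_E(0)\mapsto Y_E(J\tau)$ defined by $v^*$ is a circle diffeomorphism of degree one. Its derivative is $e^{g_E}$, because $\partial_yb_E=\ell_E$. By the mean value theorem, there is a starting point $y_E^*$ with $g_E=0$. We have now defined a point $y^*\in\T^{\tilde S}$.

Given $x\in\T^{\tilde S}$, steer $x$ to $y^*$ by Lemma \ref{steer}, and then apply $v^*$. This control has duration $T$. For the trajectory starting at $x$, its gains satisfy
\begin{equation}\label{gains}
g_E>J\gamma\tau-M+1\quad(E\in S),\qquad g_E>-M+1\quad(E\in\tilde S\setminus S).
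\end{equation}
With the control kept fixed, \eqref{gains} persists for all starting points near $x$. By compactness, there is a finite family $\mathcal F$ of such controls such that every starting point satisfies \eqref{gains} for some member of $\mathcal F$. Choose $n_*$ so that the error in Lemma \ref{avg} is at most $1$ for all $n_0\ge n_*$, all $E\in\tilde S$ and all members of $\mathcal F$.

\emph{Step 2: the potential.} Suppose $V$ is defined on $[1,n_j)$. We select one solution for each $E\in\tilde S$. For $E\in S$, we take $u_E$. For $E\in\tilde S\setminus S$, let $N_j(E)$ be the norm of the real-linear map $z(1)\mapsto z(n_j)$. We take a solution with $|z(1)|=1$ and $|z(n_j)|=N_j(E)$; this choice may change with $j$.

The angles $y_E(n_j)$ of the selected solutions form a point of $\T^{\tilde S}$. Choose a member of $\mathcal F$ satisfying \eqref{gains} at that point. Let $V$ be its realization on $[n_j,n_{j+1})$, where $n_{j+1}=\lceil n_je^{T/a}\rceil$. This defines $V$ inductively, and
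\[
T/a\le\ln(n_{j+1}/n_j)\le T/a+1 .
\]
By \eqref{rho}, for each fixed energy and any solution, the variation of $\rho$ on $[n_j,n_{j+1}]$ is bounded uniformly in $j$. For energies in $S$, the bound depends only on $S$ and $a$.

\emph{Step 3: energies in $S$.} By Lemma \ref{avg}, \eqref{gains} and \eqref{J},
\[
\rho_E(n_{j+1})-\rho_E(n_j)\le M-J\gamma\tau\le-(1+\eta)\ln(n_{j+1}/n_j).
\]
This proves \eqref{decay}.

\emph{Step 4: energies in $\tilde S\setminus S$.} Write $N_j=N_j(E)$. The solution selected at $n_j$ satisfies $|z(n_{j+1})|\le e^{M/2}N_j$. The map $z(1)\mapsto z(n_j)$ has determinant one, by \eqref{shear}. So the solution with orthogonal unit initial vector has $|z(n_j)|=1/N_j\le1$, and hence $|z(n_{j+1})|\le C'$. Therefore
\[
N_{j+1}\le e^{M/2}N_j+C' .
\]
It follows from \eqref{J} that $N_j=O(e^{jM/2})=O(n_j^{1/4})$. Every solution satisfies $|z(n_j)|\ge|z(1)|/N_j$. Thus every nonzero solution has $R(n)^2\ge cn^{-1/2}$, and $E\notin P(V)$.

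\emph{Step 5: energies outside $\tilde S$.} No control in $\mathcal F$ contains the frequencies $\pm\omega_E$, so all gains at $E$ vanish. Since $\mathcal F$ is finite, Lemma \ref{avg} gives $\rho_E(n_{j+1})-\rho_E(n_j)\to0$ for every nonzero solution. Hence $\rho_E(n)=o(\ln n)$, and $E\notin P(V)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
If $S=\emptyset$, let $V(n)=a/n$ when $n$ is a power of $2$, and $V(n)=0$ otherwise. This potential is summable, so $P(V)=\emptyset$ by \eqref{rho}.

Now let $S\ne\emptyset$. By Theorem \ref{size}, $\sigma(S)\le a$. Thus $S$ has no accumulation point in $(-2,2)$. Put
\[
I_m=[-2+\tfrac1m,\,2-\tfrac1m],\qquad S_m=S\cap I_m,\qquad K_m=\{E\in I_m:\operatorname{dist}(E,S_m)\ge\tfrac1m\},
\]
for $m\ge m_0$, where $m_0$ is chosen so that $S_{m_0}\ne\emptyset$. Each $S_m$ is finite and each $K_m$ is compact. Every $E\in(-2,2)\setminus S$ lies in $K_m$ for all large $m$. For $E\in S$, fix nonzero initial data for $u_E$ satisfying \eqref{bc} with $\theta=\theta_E$.

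Proposition \ref{finite} applies to $S_m$ and $a+\frac1m$. Let $n_*(m)$ be its starting threshold. Summing \eqref{decay} gives a constant $C_m$, independent of $n_0$ and of the earlier values of the potential, such that
\begin{equation}\label{tail}
\sum_{n\ge n_0}R_E(n)^2\le C_m\,n_0R_E(n_0)^2\qquad(E\in S_m).
\end{equation}

Let $L_{m_0}=n_*(m_0)$, and put $V=0$ on $[1,L_{m_0})$. Suppose $V$ is defined on $[1,L_m)$, with $L_m\ge n_*(m)$. Let $V^{(m)}$ be the continuation given by Proposition \ref{finite} for $S_m$ and $a+\frac1m$. For a large $L>L_m$, set
\[
V=V^{(m)}\text{ on }[L_m,L),\qquad V(L)=a/L,\qquad L_{m+1}=L+1 .
\]
We choose $L$ so large that the following three conditions hold:
\begin{enumerate}
\item $L_{m+1}\ge n_*(m+1)$;
\item $C_{m+1}L_{m+1}R_E(L_{m+1})^2\le2^{-m}$ for the solutions $u_E$, $E\in S_m$;
\item $\sum_{n\le L}R(n)^2>m$ for every $E\in K_m$ and every real solution with $R(1)=1$.
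\end{enumerate}
Condition (2) holds for large $L$ because $nR_E(n)^2\to0$ for $V^{(m)}$, and because $R_E(L+1)\le(1+a/(Ls_E))R_E(L)$ by \eqref{shear}. The sums in (3) depend only on $V^{(m)}$. They are continuous functions of $(E,z(1))$ on a compact set. They increase to infinity at each point, since $P(V^{(m)})=S_m$ is disjoint from $K_m$. So they do so uniformly, and (3) holds for large $L$.

This defines $V$ on $\N$, with $a(V)=a$. If $E\in S$, then \eqref{tail} and (2) give
\[
\sum_{L_{m+1}\le n<L_{m+2}}R_E(n)^2\le2^{-m}
\]
for all large $m$. Hence $u_E\in\ell^2(\N)$. If $E\in(-2,2)\setminus S$, then (3) shows that no nonzero solution is square summable. Therefore $P(V)=S$.
\end{proof}

\end{document}
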